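# Halving paths give a simple connectivity oracle for predictable vertex failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kosinas and Polak gave a deterministic connectivity oracle for up to $d$ vertex failures that are predicted in advance with $\eta$ errors. It has $\tilde O(dm)$ preprocessing time and space, $\tilde O(\eta^4)$ update time and $O(\eta)$ query time. We give a short proof of this theorem whose only black boxes are planar range counting and lowest common ancestors. The main observation is that the low-degree Steiner hierarchy behind the fastest known oracles can be replaced by an elementary recursion: delete the heavy path of a depth-first search tree and recurse on the remaining components. The resulting oracle has update time $\tilde O(\eta^3)$, and a short additional argument lowers this to $O(\eta^2\log^3 n)$.

## 1. Introduction

A *connectivity oracle for predictable vertex failures* works in three phases.

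- **Preprocessing.** It receives an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, an integer $d\ge1$, and a set $\widehat D\subseteq V$ of at most $d$ vertices predicted to fail.
- **Update.** A set $D\subseteq V$ of at most $d$ vertices actually fails. The oracle receives the symmetric difference $D\triangle\widehat D$, of size $\eta$.
- **Query.** Given $s,t\in V\setminus D$, it reports whether $s$ and $t$ are connected in $G-D$.

**Theorem (Hu, Kosinas and Polak [HKP24, Theorem 1]).** *There is a deterministic oracle with $\tilde O(dm)$ preprocessing time and space, $\tilde O(\eta^4)$ update time and $O(\eta)$ query time.*

Here $\tilde O$ hides factors polylogarithmic in $n$. The theorem improved an earlier result of Henzinger and Neumann [HN16].

### Known approaches

**Low points.** The proof in [HKP24] extends Kosinas's oracle [Kos23] for the case $\widehat D=\emptyset$. It stores $d$ low points per vertex and up to $2d+1$ orderings of a depth-first search (DFS) tree, each with its own range-searching structure. An update builds an auxiliary graph with six types of edges. The most expensive type is computed by a procedure imported from [Kos23].

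**Low-degree hierarchies.** Duan and Pettie [DP20] introduced a hierarchy of components equipped with low-degree Steiner trees. They built it with the Fürer–Raghavachari algorithm, and Long and Saranurak [LS22] built it with vertex expander decomposition. Long and Wang [LW24] used a cut-matching game and extended the oracle to arbitrary $\widehat D$.

Most recently, Bhattacharya, Farokhnejad, Saranurak and Wang [BFSW26] gave a much simpler construction in near-linear time. They grow degree-4 Steiner forests by linking paths, implement this with union–find and an amortized search, and assemble $O(\log n)$ such forests into a hierarchy. Their oracle theorem is stated for $\widehat D=\emptyset$.

| Source | Prediction | Preprocessing | Update | Query |
|---|---|---|---|---|
| [Kos23] | $\widehat D=\emptyset$ | $O(dm\log n)$ | $O(\eta^4\log n)$ | $O(\eta)$ |
| [HKP24] | any | $\tilde O(dm)$ | $\tilde O(\eta^4)$ | $O(\eta)$ |
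| [LW24] | any | $m^{1+o(1)}+O(dm\log^2n)$ | $O(\eta^2\log^7n)$ | $O(\eta)$ |
| [BFSW26] | $\widehat D=\emptyset$ | $O(dm\log^3n)$ | $O(\eta^2\log^3n\log^4(\eta\log n))$ | $O(\eta)$ |
| This paper | any | $O(dm\log^2n)$ | $O(\eta^2\log^3n)$ | $O(\eta)$ |

### What is new

**Theorem 1.** *There is a deterministic connectivity oracle for predictable vertex failures with $O(dm\log^2n)$ preprocessing time and space, $O(\eta^2\log^3n)$ update time and $O(\eta)$ query time.*

Sections 2–4 prove this with update time $O(\eta^3\log^3n)$, which already gives the full theorem of [HKP24]. Section 5 saves the remaining factor of $\eta$.

The contribution is the proof. Its new step is to build the hierarchy from *halving paths* (Lemma 2). To our knowledge, these have not been used for this problem before.

- Compared with the hierarchy approach, the Steiner forest decomposition disappears entirely. So do its conversion into a hierarchy and the Euler tours that linearize its trees. Our trees are disjoint paths with no Steiner vertices.
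- Compared with the low-point approach, we use one vertex numbering, one range-searching structure and one formula for all auxiliary edges. No other connectivity oracle is invoked.

We do not claim the quadratic dependence on $\eta$ as new. We also do not match the $\tilde O(m)$ space that [LS22, LW24, BFSW26] achieve when $\widehat D=\emptyset$.

### Borrowed ideas

Separating paths are classical in parallel DFS algorithms [AA88], and heavy paths go back to [ST83, HT84]. DFS trees were applied to arbitrary numbers of vertex failures in [Kos23].

The overall scheme is due to Duan and Pettie [DP20]: replace each component by artificial edges on its neighborhood, count edges between intervals, subtract the damaged components, and answer queries through a surviving neighbor. The product form of the artificial edges, and its use for a quadratic update, are due to Long and Saranurak [LS22]. Treating each wrongly predicted failure as one extra node follows [HKP24, LW24]. Everything we need from these works is proved below.

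### Conventions and tools

We use a word RAM with $\Theta(\log n)$-bit words. We assume that $G$ is simple and $d\le n$. Isolated vertices are trivial to handle, so we assume there are none, and hence $n\le 2m$. In time bounds, $\eta$ means $\max(\eta,1)$. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that have a neighbor in $C$. Neighborhoods are always taken in the whole graph $G$, including $\widehat D$.

We use two standard deterministic data structures.

- **Range counting** [Cha88]. A multiset of $M$ points in the plane can be preprocessed in $O(M\log M)$ time and space so that the points in any axis-parallel rectangle can be counted in $O(\log M)$ time.
- **Lowest common ancestors** [HT84, BF00]. A rooted tree can be preprocessed in linear time so that the lowest common ancestor (LCA) of two nodes can be found in $O(1)$ time.

## 2. Preprocessing

**Lemma 2 (halving path).** *In a connected graph $H$ one can find, in linear time, a nonempty path $P$ such that every component of $H-P$ has at most $|V(H)|/2$ vertices.*

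*Proof.* Take a DFS tree of $H$. Let $P$ run from the root to a leaf, always moving to a child with the largest subtree. Every edge of $H$ joins an ancestor to a descendant, so the components of $H-P$ are exactly the subtrees hanging off $P$. Each of them has a sibling subtree that is at least as large. ∎

### Clusters

The components of $G-\widehat D$ are the top-level *clusters*. For each cluster $C$, choose a halving path $P_C$ of $G[C]$, make the components of $G[C]-P_C$ the child clusters of $C$, and recurse. We identify clusters and paths with their vertex sets.

Every cluster is connected, and the paths $P_C$ partition $V\setminus\widehat D$. For $v\notin\widehat D$, let $C_v$ be the cluster whose path contains $v$. The clusters containing $v$ are $C_v$ and its ancestors. Since sizes halve, there are at most $h=\lfloor\log_2n\rfloor+1$ of them. Hence the construction takes $O(mh)$ time, and
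$$\sum_C|N(C)|\le\sum_C\sum_{v\in C}\deg(v)\le 2mh. \tag{1}$$

A top-level cluster $C$ has $N(C)\subseteq\widehat D$. A child $C$ of a cluster $A$ has $N(C)\subseteq P_A\cup N(A)$. By induction,
$$N(C)\ \subseteq\ \widehat D\ \cup\bigcup_{A\text{ a proper ancestor of }C}P_A. \tag{2}$$

### What is stored

Number the vertices $1,\dots,n$ consecutively along each path $P_C$, with $\widehat D$ last. Store the cluster forest, the endpoints of each path, the map $v\mapsto C_v$, and each $N(C)$ as a sorted array.

Let $B(C)$ consist of the first $d+1$ vertices of $N(C)$, or all of $N(C)$ if it has fewer. Build a range-counting structure on the multiset
$$\Pi=\{(x,y):xy\in E\}\ \uplus\ \biguplus_C\big(B(C)\times N(C)\big),$$
where each edge is included in both directions. By (1), $|\Pi|=O(dmh)$.

For queries, place a dummy root of depth $0$ above the top-level clusters. The dummy root is not a cluster. Store an LCA structure on this tree. For each cluster $C$, also store its depth, an array of its ancestors indexed by depth, and one bit for each $u\in\widehat D$ recording whether $u\in N(C)$. There are at most $n$ clusters, so these tables have size $O(n(h+d))$.

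The total time and space are $O(dm\log^2n)$.

## 3. Update

Split $D\triangle\widehat D$ into $F=D\setminus\widehat D$ and $R=\widehat D\setminus D$, and sort $F$. Call a vertex *live* if it is not in $D$. Call a cluster *dirty* if it meets $F$, and *clean* otherwise. Clusters avoid $\widehat D$, so all vertices of a clean cluster are live.

The *pieces* are

- the maximal subpaths of $P_C-F$, for all dirty clusters $C$, and
- the singletons $\{r\}$, for $r\in R$.

The pieces are disjoint. Each is live, connected, and an interval of the numbering. Let $K$ be their union.

There are at most $|F|h$ dirty clusters, and at most $|F|h+|F|+|R|$ pieces. Both numbers are at most $q=\eta(h+1)$. We list the dirty clusters and the pieces in $O(q\log n)$ time, by walking up from $C_f$ for each $f\in F$ and sorting.

**Lemma 3.** *Every live vertex $v\notin K$ lies in a clean cluster. The largest clean cluster $C$ containing $v$ is disjoint from $K$, and every live vertex of $N(C)$ lies in $K$.*

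*Proof.* The live vertices of $\widehat D$ form $R\subseteq K$, so $v\notin\widehat D$. The cluster $C_v$ is clean, since otherwise $v\in K$.

For each $u\in C$, the cluster $C_u\subseteq C$ is clean, so $u\notin K$. All proper ancestors of $C$ are dirty. By (2), a live vertex of $N(C)$ therefore lies in $R$ or on the path of a dirty cluster. In both cases it lies in $K$. ∎

For pieces $I$ and $J$, define
$$w(I,J)=|\Pi\cap(I\times J)|-\sum_{C\text{ dirty}}|B(C)\cap I|\cdot|N(C)\cap J|, \tag{3}$$
where points of $\Pi$ are counted with multiplicity. By the definition of $\Pi$,
$$w(I,J)=|\{(x,y)\in I\times J:xy\in E\}|+\sum_{C\text{ clean}}|B(C)\cap I|\cdot|N(C)\cap J|. \tag{4}$$
Let $\mathcal M$ be the undirected graph on the pieces in which $I$ and $J$ are adjacent if $w(I,J)>0$ or $w(J,I)>0$.

**Lemma 4.** *Two pieces are connected in $G-D$ if and only if they are connected in $\mathcal M$.*

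*Proof.* Suppose $w(I,J)>0$. By (4), either an edge joins $I$ to $J$, or some clean cluster has neighbors in both. Pieces and clean clusters are live and connected, so $I$ and $J$ are connected in $G-D$.

Conversely, take a path in $G-D$ between two pieces and cut it at its vertices in $K$. It suffices to consider one segment, with ends $x,y\in K$ and no interior vertex in $K$. Write $I_z$ for the piece containing a vertex $z\in K$. If the segment is a single edge, then $w(I_x,I_y)>0$.

Otherwise, let $v$ follow $x$ on the segment, and let $C$ be the largest clean cluster containing $v$. By Lemma 3, $x,y\notin C$, and the first vertex after $v$ outside $C$ lies in $K$. That vertex must be $y$. Hence $x,y\in N(C)$.

The set $B(C)$ contains a live vertex $b$, because either it has $d+1>|D|$ elements or it equals $N(C)$ and contains $x$. By Lemma 3, $b\in K$. The term for $C$ in (4) gives $w(I_b,I_x)>0$ and $w(I_b,I_y)>0$. So $I_x$ and $I_y$ are connected in $\mathcal M$. ∎

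### The update algorithm

1. Compute $|\Pi\cap(I\times J)|$ for all pieces $I,J$ by range counting. Compute $|B(C)\cap I|$ and $|N(C)\cap I|$ for all dirty clusters $C$ and pieces $I$ by binary search.
2. Evaluate (3) for all pairs of pieces, and find the components of $\mathcal M$.
3. Label each piece with its component of $\mathcal M$. Store the label at the first vertex of the piece.

Step 1 takes $O(q^2\log n)$ time, and Steps 2 and 3 take $O(q^3)$ time. The total is $O(\eta^3\log^3n)$.

The preprocessed data is not modified, and queries read only labels written by the latest update. A new failure set can therefore be processed without any cleanup.

## 4. Query

We can read the label of the piece containing a given $x\in K$ in $O(\eta)$ time. If $x\in\widehat D$, the piece is $\{x\}$. Otherwise its first vertex is
$$\max\big(\{\min P_{C_x}\}\cup\{f+1:f\in F,\ f<x\}\big).$$

For a live vertex $v$, we compute a *name* for its component of $G-D$ as follows.

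**Step 1: locate $v$.** If $v\in\widehat D$, then $v\in K$. Otherwise, let $j$ be the largest depth of $\operatorname{LCA}(C_v,C_f)$ over $f\in F$, with $j=0$ if $F=\emptyset$. A cluster containing $v$ is dirty exactly when it contains some $C_f$, that is, when its depth is at most $j$. So $v\in K$ exactly when $C_v$ has depth $j$.

If $v\in K$, return the label of its piece. If not, look up the cluster $C$ of depth $j+1$ containing $v$. It is the largest clean cluster containing $v$.

**Step 2: look for a live vertex of $N(C)$.** The live vertices of $N(C)\cap\widehat D$ are those in $R$, so test each $r\in R$ using the stored bits.

The live vertices of $N(C)\setminus\widehat D$ are those not in $F$. The set $N(C)\setminus\widehat D$ is a prefix of the sorted array $N(C)$. If this prefix contains a live vertex, it contains one among its first $|F|+1$ entries. Check those entries by merging them with the sorted list $F$.

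**Step 3: return the name.** If a live $x\in N(C)$ was found, then $v$ is connected to $x$ through $C$, and $x\in K$ by Lemma 3. Return the label of the piece containing $x$.

Otherwise $C$ is an entire component of $G-D$, and it is disjoint from $K$. Return the identifier of $C$, regarded as distinct from all labels.

**Correctness and time.** If the component of $v$ meets $K$, the procedure returns the label of a piece in that component. By Lemma 4, all pieces in the component have this label, and no other piece does. If the component misses $K$, the procedure returns the component itself. Hence $s$ and $t$ are connected in $G-D$ if and only if they receive the same name.

Each step takes $O(\eta)$ time. This completes the proof of the theorem of Hu, Kosinas and Polak. ∎

## 5. Quadratic update time

Only Step 2 of the update takes more than $O(q^2\log n)$ time. We replace it by a search of $\mathcal M$ that never lists the edges. As in [LS22], we use the product form of (3), but an ordinary graph search takes the place of their Borůvka phases.

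Put $W(I,J)=w(I,J)+w(J,I)$. By (4), $W(I,J)\ge0$, and it is positive exactly when $I$ and $J$ are adjacent in $\mathcal M$. For each piece $J$, form a vector $y_J$ from the following at most $3q$ numbers, all available from Step 1:

- $|\Pi\cap(I\times J)|+|\Pi\cap(J\times I)|$, for each piece $I$;
- $|B(C)\cap J|$ and $|N(C)\cap J|$, for each dirty cluster $C$.

By (3), for each piece $I$ there is a linear function $\ell_I$ such that $W(I,J)=\ell_I(y_J)$ for all $J$. Its coefficients are also available from Step 1, so it can be evaluated in $O(q)$ time. Since $W$ is nonnegative, for any set $S$ of pieces,
$$I\text{ has a neighbor in }S\iff \ell_I\Big(\sum_{J\in S}y_J\Big)>0. \tag{5}$$

Build a balanced binary tree whose leaves are the pieces. At each node, store the sum of $y_J$ over the unvisited leaves $J$ below it. Initially all leaves are unvisited, and the construction takes $O(q^2)$ time. All numbers involved have $O(\log n)$ bits. The tree supports two operations, each in $O(q\log n)$ time.

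- *Mark $J$ visited.* Subtract $y_J$ at the leaf $J$ and at every node above it.
- *Find an unvisited neighbor of $I$, or report that none exists.* Apply test (5) at the root. If it succeeds, descend to a leaf, always moving to a child at which it succeeds.

A depth-first search of $\mathcal M$ marks each piece once. Each find operation either discovers a new piece or finishes the current one, so there are at most $2q$ find operations. The components of $\mathcal M$ are therefore found in $O(q^2\log n)=O(\eta^2\log^3n)$ time. This proves Theorem 1. ∎
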